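\documentclass[11pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amstext,amssymb}
\usepackage{smfthm}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\p{{\mathfrak p}}
\def\bk{{\backslash}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\sg{{\mathsf g}}
\def\sr{{\mathsf r}}
\def\sN{{\mathsf N}}
\def\sW{{\mathsf W}}
\def\sC{{\mathsf C}}
\def\pr{\operatorname{pr}}
\def\im{\operatorname{im}}
\def\vol{\operatorname{vol}}
\def\Hess{\operatorname{Hess}}

\title{The kernel and the norm of the direct image in $L^2$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\begin{abstract}
Let $X_H\subset X_G$ be any totally geodesic holomorphic embedding of Hermitian symmetric spaces of non-compact type, and let $\Lambda$ be any torsion-free discrete subgroup of $H$. We show that the kernel of the direct image map from the $L^2$ cohomology of $\Lambda\bk X_H$ to that of $\Lambda\bk X_G$ is exactly the annihilator of the Euler class of the normal bundle, and that the norm of a direct image is an intersection number. The norm formula remains true, up to an error exponentially small in $w$, in every quotient of $X_G$ in which $\Lambda\bk X_H$ has a collar of width $w$. Neither arithmeticity nor a spectral gap is needed. For $U(p,q)\subset U(p,q+r)$, this turns an injectivity theorem of Cossutta into an explicit norm identity, valid for every type of highly primitive class.
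\end{abstract}
\maketitle

\section{Introduction}

Consider a Hermitian symmetric space of non-compact type $X_G=G/K$, where $G$ is a connected reductive Lie group with compact centre, and fix an invariant K\"ahler form $\omega$ on it. Let $H\subset G$ be a closed connected subgroup, stable under the Cartan involution, such that $X_H=H/(H\cap K)$ is a complex submanifold of $X_G$. We write $d$ for its complex dimension, $c\geq1$ for its codimension, and $n=d+c$. Torsion-free discrete subgroups $\Gamma\subset G$ and $\Lambda\subset H$ give K\"ahler manifolds
$$S_G(\Gamma)=\Gamma\bk X_G,\qquad S_H(\Lambda)=\Lambda\bk X_H .$$
We denote by $H_2^*$ reduced $L^2$ cohomology, that is, the space of square-integrable harmonic forms with its $L^2$ norm. On a compact manifold it is the usual cohomology.

Let $e$ be the Euler form (the top Chern form) of the normal bundle $\cN$ of $X_H$. It is an invariant form of bidegree $(c,c)$. We call a class $\eta\in H_2^{a,b}(S_H(\Lambda))$ \emph{$e$-primitive} if $k=a+b\leq d-c$ and $e\wedge\omega^{d-c-k+1}\wedge\eta=0$, and we then put
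$$Q(\eta)=(\sqrt{-1})^{a-b}(-1)^{c+k(k-1)/2}\int_{S_H(\Lambda)}\eta\wedge\bar\eta\wedge e\wedge\frac{\omega^{d-c-k}}{(d-c-k)!}.$$

We begin with the arithmetic form of our results. Suppose that $H\subset G$ are the non-compact parts of the real points of anisotropic $\Q$-groups $\underline H\subset\underline G\subset\mathrm{GL}(N)$. Let $\Lambda(m)\subset\Gamma(m)$ be their principal congruence subgroups of level $m$, and let $j_m:S_H(\Lambda(m))\to S_G(\Gamma(m))$ be the natural map. By the \emph{unitary case} we mean the standard pair $U(p,q)\subset U(p,q+r)$, with $p,q,r\geq1$. The types of highly primitive classes are then indexed by pairs of partitions $\alpha\subset\beta$ (definition \ref{defhp}), and we write $\alpha+r^p=(\alpha_1+r,\dots,\alpha_p+r)$.

\begin{theo}\label{arith}
There are $\epsilon>0$, $C$ and $m_0$ such that the following holds for every $m\geq m_0$ and every $\eta\in H^*(S_H(\Lambda(m)),\C)$.
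\begin{enumerate}
\item If $e\wedge\eta=0$, then $\|j_{m*}\eta\|^2\leq Cm^{-\epsilon}\|\eta\|^2$.
\item If $\eta$ is $e$-primitive, then $\bigl|\,\|j_{m*}\eta\|^2-Q(\eta)\bigr|\leq Cm^{-\epsilon}\|\eta\|^2$.
\item In the unitary case, let $\eta\neq0$ be highly primitive of type $(\alpha,\beta)$. The highly primitive part of $j_{m*}\eta$ is non-zero if and only if $\alpha+r^p\subset\beta$, and its type is then $(\alpha+r^p,\beta)$.
\end{enumerate}
\end{theo}

The proof uses arithmetic only to produce wide collars. From now on, $\Lambda$ is an arbitrary torsion-free discrete subgroup of $H$, not necessarily a lattice, and
$$j:F=S_H(\Lambda)\longrightarrow M=S_G(\Lambda)$$
is the inclusion. Let $\Gamma\supset\Lambda$ be a torsion-free discrete subgroup of $G$. We say that $F$ has a \emph{collar of width $w>0$} in $Y=S_G(\Gamma)$ if the covering $M\to Y$ is injective on the open $w$-neighbourhood of $F$. The embedding $j_\Gamma:F\to Y$ then induces a bounded restriction map $j_\Gamma^*$ in $L^2$ cohomology. The direct image is its transpose:
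$$\int_Yj_{\Gamma*}\eta\wedge\psi=\int_F\eta\wedge j_\Gamma^*\psi\qquad(\psi\in H_2^*(Y)).$$
For $\Gamma=\Lambda$ every width is allowed, and we write $j^*$ and $j_*$.

Fix $\kappa>0$ such that the curvature tensor of $X_G$ satisfies
\begin{equation}\label{curv}
-\langle R(v,u)u,v\rangle\geq\kappa^2\,\omega(u,v)^2
\end{equation}
for all tangent vectors $u,v$ (see \S\ref{sblow} for its existence). Let
$$\cA(w)=2\pi\kappa^{-2}(\cosh\kappa w-1)$$
be the area of a disc of radius $w$ in the plane of curvature $-\kappa^2$. The next theorem reduces the study of $Y$ to that of $M$.

\begin{theo}\label{comp}
There is a constant $C$, depending only on $(G,H,\omega,\kappa)$, such that if $F$ has a collar of width $w\geq1$ in $S_G(\Gamma)$, then for all $\eta\in H_2^*(F)$
$$\Bigl|\,\|j_{\Gamma*}\eta\|^2-\|j_*\eta\|^2\Bigr|\leq\frac{C}{\cA(w)}\,\|\eta\|^2 .$$
If $c=1$, this holds with $C=1$ for all $w>0$.
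\end{theo}

\begin{rema}
The order $1/\cA(w)$ cannot be improved in general. Let $Y$ be the hyperbolic surface of genus $g$ glued from a regular $4g$-gon, let $F$ be the centre of the polygon and $w$ its inradius. For $\eta=1$ the left hand side is $1/\mathrm{area}(Y)$, and $\cA(w)/\mathrm{area}(Y)\to2/\pi$ as $g\to\infty$.
\end{rema}

Our main theorem describes $j_*$ in all degrees and for all pairs $(G,H)$.

\begin{theo}\label{main}
Let $\Lambda$ be a torsion-free discrete subgroup of $H$.
\begin{enumerate}
\item The kernel of $j_*:H_2^*(F)\to H_2^{*+2c}(M)$ is $\{\eta\mid e\wedge\eta=0\}$, and the image of $j^*$ is $e\wedge H_2^*(F)$.
\item One has $H_2^*(M)=\im j_*\oplus\ker j^*$. This sum is orthogonal and compatible with the Hodge and Lefschetz decompositions.
\item The primitive classes of pure bidegree in $\im j_*$ are the $j_*\eta$ with $\eta$ $e$-primitive, and for these $\|j_*\eta\|^2=Q(\eta)$.
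\end{enumerate}
\end{theo}

By the Lefschetz decomposition, the last two points determine the norm of every direct image. The complex structure is essential: for a closed geodesic in a hyperbolic cylinder, the Euler class is zero and the dual $L^2$ harmonic form is not.

In the unitary case we normalize $\omega$ as in \S\ref{scoh}. The skew diagram $\beta\bk\alpha$ is a union of rectangles with $p_s$ rows and $q_s$ columns. When $\alpha+r^p\subset\beta$, we have $q_s\geq r$ for all $s$, and we define the positive integer
$$\mu_r(\alpha,\beta)=\prod_s\ \prod_{u=0}^{p_s-1}\frac{(q_s+u)!}{(q_s-r+u)!}.$$

\begin{theo}\label{unit}
In the unitary case, let $\eta\in H_2^*(F)$ be highly primitive of type $(\alpha,\beta)$.
\begin{enumerate}
\item If $\alpha+r^p\subset\beta$, then $j_*\eta$ is itself highly primitive, of type $(\alpha+r^p,\beta)$, and
$$\|j_*\eta\|^2=\mu_r(\alpha,\beta)\,\|\eta\|^2 .$$
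\item If $\alpha+r^p\subset\beta$ and $F$ has a collar of width $w\geq1$ in $S_G(\Gamma)$, then
$$\|j_{\Gamma*}\eta-(j_{\Gamma*}\eta)_{\alpha+r^p,\beta}\|^2\leq C\|\eta\|^2/\cA(w).$$
The map $\eta\mapsto(j_{\Gamma*}\eta)_{\alpha+r^p,\beta}$ is injective once $w\geq w_0(p,q,r)$.
\item If $\alpha+r^p\not\subset\beta$, then $j_*\eta=0$, and $j_{\Gamma*}\eta$ has no highly primitive component, whatever the width of the collar.
\end{enumerate}
\end{theo}

The closest earlier result is that of Cossutta \cite{C}, who proved a case of a conjecture of Bergeron \cite[conjecture 3.14]{B1}. He considers the unitary case, with $\Lambda$ cocompact and with rectangular partitions $\alpha=(i^p)$, $\beta=((q-i')^p)$. His main theorem says that $\eta\mapsto(j_*\eta)_{\alpha+r^p,\beta}$ is injective if $i+i'+r\leq q$. By a reduction due to Bergeron, he deduces injectivity in the limit over congruence subgroups when $p,q\geq2$ and $i+i'+r<q$. The class $\eta=1$ had been studied by Kudla and Millson \cite{KM1,KM2}, Tong and Wang \cite{TW} and Bergeron \cite{B1}. In the work of Bergeron and Clozel \cite{B1,BC1,BC2}, the passage from $M$ to compact quotients rests on the isolation of cohomological representations in the automorphic dual. Theorem \ref{comp} takes the place of that input. The companion problem of restriction to all Hecke translates of $F$ is treated by Venkataramana \cite{V} and, for non-compact Shimura varieties, by Ni \cite{N}.

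The inclusion $\ker j_*\subset\ker e$ follows from the classical formula $j^*j_*\eta=e\wedge\eta$. For the rest we blow up $F$. If $D$ is the exceptional divisor, a collar of width $w$ makes the class $\omega-t[D]$ K\"ahler for $0<t<\cA(w)$. This is shown with a singular potential of the kind used by Hwang and To \cite{HT}. We then prove that the squared norm of the direct image from $D$, as a function of $t$, solves a Riccati equation whose coefficients depend only on $D$. Two such solutions which exist for a long time must start close to each other, and this gives theorem \ref{comp}. On $M$ the solution exists for all time, and this forces the vanishing in theorem \ref{main}. The argument was suggested by the norm estimates for nilpotent orbits \cite{Sc,CKS}, and the splitting in theorem \ref{main} is analogous to Saito's \cite[lemme 5.2.15]{Sa}. We do not use these results.

Section \ref{srep} contains the linear algebra needed in the unitary case, and section \ref{sgeo} contains the proofs of the theorems. We leave two questions open. We do not know whether $j_*$ preserves highly primitive classes for every pair $(G,H)$. Nor do we compute the kernel of $j_{\Gamma*}$ when $S_G(\Gamma)$ is compact; the volume class of $F$ shows that it is strictly smaller than $\ker e$.

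\section{Representation theory}\label{srep}

\subsection{Cohomological representations}\label{scoh}
We realize the symmetric space of $U(a,b)$ as the set of $a\times b$ matrices $Z=(z_{kl})$ with $ZZ^*<1$. The stabilizer of the origin is $K=U(a)\times U(b)$, and $\bigwedge^*\p^*$ is the algebra of complex forms at the origin. We put
$$\Omega_{kk'}=\frac{\sqrt{-1}}{2\pi}\sum_{l=1}^b dz_{kl}\wedge d\bar z_{k'l},\qquad\omega=\sum_{k=1}^a\Omega_{kk},\qquad L=\omega\wedge\cdot\ .$$
Partitions are identified with their Young diagrams in the rectangle $a\times b$. For a set $S$ of boxes, $dz_S$ denotes the product of the $dz_{kl}$ with $(k,l)\in S$. By the skew Cauchy formula, the forms of type $(*,0)$ are the orthogonal sum of the irreducible $K$-modules $W_\nu$ generated by $dz_\nu$, where $\nu\subset a\times b$ is a partition. Let $P_\nu$ be the orthogonal projection of $\bigwedge^*\p^*$ onto $W_\nu\otimes\bigwedge^{0,*}\p^*$, and let $\bar P_\nu$ be its complex conjugate.

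Following Bergeron, a pair of partitions $\alpha\subset\beta\subset a\times b$ is \emph{compatible} if $\beta\bk\alpha$ is a union of rectangles, no two of which meet the same row or the same column. We regard a row disjoint from $\beta\bk\alpha$ as a rectangle of size $1\times0$. The rows are thus divided into consecutive blocks, carrying rectangles $p_s\times q_s$. Let $V_{\alpha,\beta}$ be the $K$-module generated by
$$v_{\alpha,\beta}=dz_\alpha\wedge d\bar z_{(a\times b)\bk\beta}.$$
Reversing the order of the rows and of the columns shows that
\begin{equation}\label{bitype}
V_{\alpha,\beta}\subset W_\alpha\otimes\overline{W_{\hat\beta}},\qquad\hat\beta=(b-\beta_a,\dots,b-\beta_1).
\end{equation}
We use the theorem of Vogan and Zuckerman in the following form.

\begin{prop}[\cite{VZ}; see {\cite[\S2]{B1}} for the parametrization]\label{VZ}
The $K$-modules $V_{\alpha,\beta}$ are irreducible and pairwise non-isomorphic. If the Casimir element kills an irreducible unitary representation of $U(a,b)$, every $K$-type that it shares with $\bigwedge^*\p$ is dual to some $V_{\alpha,\beta}$. The multiplicity of $V_{\alpha,\beta}$ in $\bigwedge^*\p^*$ is the total Betti number $\prod_s\binom{p_s+q_s}{p_s}$ of the product of Grassmannians attached to the rectangles of $\beta\bk\alpha$.
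\end{prop}

\subsection{Three lemmas on $\bigwedge^*\p^*$}

\begin{lemm}\label{gen}
The isotypic component of $V_{\alpha,\beta}$ in $\bigwedge^*\p^*$ is the orthogonal sum of the spaces $P_\nu L^{|\nu\bk\alpha|}V_{\alpha,\beta}$, where $\nu$ runs over the partitions with $\alpha\subset\nu\subset\beta$. None of these spaces is zero.
\end{lemm}

\begin{proof}
The form $L^sv_{\alpha,\beta}$ is a combination, with non-zero coefficients, of the monomials $v_{\alpha,\beta}\wedge dz_S\wedge d\bar z_S$ with $S\subset\beta\bk\alpha$ and $|S|=s$. The monomial with $S=\nu\bk\alpha$ is fixed by $P_\nu$ and is orthogonal to the others. Hence $P_\nu L^{|\nu\bk\alpha|}v_{\alpha,\beta}\neq0$. We obtain $\prod_s\binom{p_s+q_s}{p_s}$ orthogonal copies of $V_{\alpha,\beta}$, which is the full multiplicity.
\end{proof}

Now let $H=U(p,q)$ and $G=U(p,q+r)$, so that $X_H$ is defined by the vanishing of the last $r$ columns. Let $(\alpha,\beta)$ be a compatible pair in $p\times q$, and let $\vol_\cN$ be the volume form of the normal space at the origin.

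\begin{lemm}\label{type}
One has $V^H_{\alpha,\beta}\wedge\vol_\cN\subset W^G_{\alpha+r^p}\otimes\overline{W^G_{\hat\beta+r^p}}$, where $\hat\beta$ is computed in $p\times q$.
\end{lemm}

\begin{proof}
The form $\vol_\cN$ is a multiple of $dz_S\wedge d\bar z_S$, where $S$ consists of the last $r$ columns. A permutation of the columns carries $dz_\alpha\wedge dz_S$ to $\pm dz_{\alpha+r^p}$. Since $H\cap K$ preserves the line of $dz_S$, we get $W^H_\alpha\wedge dz_S\subset W^G_{\alpha+r^p}$. The same holds for $\hat\beta$, and we apply (\ref{bitype}).
\end{proof}

The action of Chern classes on $V_{\alpha,\beta}$ was described by Bergeron in \cite{B2}. We need the following numerical version for the Euler form.

\begin{lemm}\label{euler}
Let $v\in V^H_{\alpha,\beta}$ and $\ell=|\beta\bk\alpha|$, so that $v$ has degree $pq-\ell$. Then $\omega^{\ell+1}\wedge v=0$ on $X_H$. If $\alpha+r^p\not\subset\beta$, then $e\wedge v=0$. Otherwise
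$$(-1)^{pr}\,e\wedge\frac{\omega^{\ell-pr}}{(\ell-pr)!}\wedge v=\mu_r(\alpha,\beta)\,\frac{\omega^\ell}{\ell!}\wedge v .$$
\end{lemm}

\begin{proof}
By invariance we may take $v=v_{\alpha,\beta}$, and the first assertion is then clear. The bundle $\cN$ is the sum of $r$ copies of the trivial bundle $\C^p$ with metric $(1-ZZ^*)^{-1}$. Therefore $(-1)^{pr}e=(\det\Omega)^r$.

We have $dz_{kl}\wedge d\bar z_{k'l}\wedge v=0$ unless $\alpha_k<l\leq\beta_{k'}$. If $k'$ lies in a later block than $k$, then $\beta_{k'}\leq\alpha_k$. So, modulo the annihilator of $v$, the matrix $\Omega$ is block triangular, and its diagonal blocks are the analogous matrices $\Omega_s$ of the rectangles $p_s\times q_s$. We may thus replace $\det\Omega$ by $\prod\det\Omega_s$ and $\omega$ by $\sum\omega_s$, where $\omega_s=\operatorname{tr}\Omega_s$.

If some $q_s<r$, then $(\det\Omega_s)^r=0$ for degree reasons. Suppose that all $q_s\geq r$. The invariant forms of the $s$-th rectangle are the cohomology ring of the Grassmannian of $p_s$-planes in $\C^{p_s+q_s}$. There $\omega_s$ is the Pl\"ucker class, and $(\det\Omega_s)^r$ is the class of the sub-Grassmannian of planes contained in $\C^{p_s+q_s-r}$. The Grassmannian of $a$-planes in $\C^{a+b}$ has degree $(ab)!/h(a,b)$, where $h(a,b)=\prod_{u=0}^{a-1}(b+u)!/u!$. Hence
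$$(\det\Omega_s)^r\,\frac{\omega_s^{p_s(q_s-r)}}{(p_s(q_s-r))!}=\frac{h(p_s,q_s)}{h(p_s,q_s-r)}\,\frac{\omega_s^{p_sq_s}}{(p_sq_s)!}.$$
The product of these identities over $s$ is the required formula.
\end{proof}

\section{Geometry}\label{sgeo}

\subsection{$L^2$ cohomology and Matsushima formula}
On a complete oriented Riemannian manifold, $H_2^*$ is the quotient of the closed $L^2$ forms by the closure of the differentials of compactly supported forms. It depends only on the quasi-isometry class of the metric, and the pairing $\int u\wedge v$ on it is perfect. If the metric is K\"ahler, the Hodge and Lefschetz decompositions hold in $H_2^*$ (see \cite[\S1]{G}). We write $\dagger$ for Hilbert space adjoints; thus $L^\dagger$ is the dual Lefschetz operator.

On a locally symmetric space the Laplacian is given by the Casimir element (Kuga's lemma, \cite[chapter II]{BW}). Every $K$-equivariant endomorphism of $\bigwedge^*\p^*$ therefore acts on harmonic forms.

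\begin{defi}\label{defhp}
An $L^2$ harmonic form on a quotient of the symmetric space of $U(a,b)$ is \emph{highly primitive of type $(\alpha,\beta)$} if it takes its values in the subbundle defined by $V_{\alpha,\beta}$. The orthogonal projection of a harmonic form $\phi$ to this subbundle is written $\phi_{\alpha,\beta}$. The highly primitive part of $\phi$ is the sum of the $\phi_{\alpha,\beta}$.
\end{defi}

Disintegrate $L^2(\Gamma\bk U(a,b))$ into irreducible representations. By proposition \ref{VZ}, an $L^2$ harmonic form $\phi$ takes its values in the sum of the isotypic components of the $V_{\alpha,\beta}$. Lemma \ref{gen} then gives an orthogonal decomposition
\begin{equation}\label{mats}
\phi=\sum_{(\alpha,\beta)}\phi_{\alpha,\beta}+\sum_{(\alpha,\beta)}\ \sum_{\alpha\subsetneq\nu\subset\beta}P_\nu L^{|\nu\bk\alpha|}\psi_{\alpha,\beta,\nu},
\end{equation}
with $\psi_{\alpha,\beta,\nu}$ highly primitive of type $(\alpha,\beta)$. By Schur's lemma, $P_\nu L^{|\nu\bk\alpha|}$ multiplies the norm of such a form by a positive constant independent of $\Gamma$.

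\subsection{K\"ahler forms on the blow-up}\label{sblow}
We return to a general pair $(G,H)$; ``invariant'' now means $H$-invariant. Extend the metric to the Lie algebra by a multiple of the Killing form on each non-compact simple factor. Let $\zeta$ be the element of the Lie algebra of $K$, lying in these factors, which defines the complex structure $J$. Then $-\langle R(v,u)u,v\rangle=|[u,v]|^2$, and $|\omega(u,v)|=|\langle\zeta,[u,v]\rangle|$. So (\ref{curv}) holds with $\kappa=1/|\zeta|$.

Let $\rho$ be the distance to $X_H$, let $\pr:X_G\to X_H$ be the nearest point projection, and put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Suppose that $F$ has a collar of width $w$ in $Y=S_G(\Gamma)$. We use the following notation:
\begin{itemize}
\item $\pi:\tilde Y\to Y$ is the blow-up of $F$;
\item $\iota:D\to\tilde Y$ is the exceptional divisor, and $\varpi:D\to F$ is its projection, so that $D$ is the bundle of lines in $\cN$;
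\item $\xi$ is the Chern form of $\cO(1)$ on $D$, for the metric induced by $\cN$.
\end{itemize}
If $c=1$, then $\tilde Y=Y$ and $D=F$.

\begin{lemm}\label{kahler}
Let $0<T<\cA(w)$. There is a function $\varphi=f(\rho)$, supported in a closed tube of radius less than $w$, such that $dd^c\varphi=\theta+\delta_D$ as currents on $\tilde Y$, where $\theta$ is smooth and $\theta|_D=\xi$, and such that
$$\omega_t=\pi^*\omega+t\theta$$
is semipositive for $t=T$ and is a complete K\"ahler form for $0<t<T$.
\end{lemm}

\begin{proof}
Choose a smooth non-increasing function $\chi$ on $[0,\infty)$, equal to $1$ near $0$, with support in $[0,\cA(w))$ and with $\chi'\geq-1/T$. Put
$$f(\rho)=-\int_\rho^\infty\frac{2\kappa\,\chi(\cA(u))}{\sinh\kappa u}\,du .$$
Near $0$, $f(\rho)-\log\rho^2$ is a smooth function of $\rho^2$.

We first study the singularity. Take local holomorphic coordinates $(u,z)$ with $X_H=\{z=0\}$. The real-analytic vector field $E=\rho\nabla\rho$ satisfies $E\rho^2=2\rho^2$ and $(JE)\rho^2=0$, so $E^{1,0}\rho^2=\rho^2$. It vanishes on $X_H$ and induces the identity of $\cN$, so
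$$E^{1,0}=\sum_a\bigl(z_a+O(|z|^2)\bigr)\partial_{z_a}+\sum_kO(|z|)\,\partial_{u_k}.$$
Expand the equation $E^{1,0}\rho^2=\rho^2$ in powers of $z,\bar z$, and set $\bar z=0$. If $\rho^2$ had terms free of $\bar z$, their lowest degree would have to be $1$. This is impossible, since $\rho^2=O(|z|^2)$. As $\rho^2$ is real, it follows that $\rho^2=\sum h_{ab}z_a\bar z_b$ with smooth $h_{ab}$. Along $X_H$, the matrix $(h_{ab})$ is the metric of $\cN$. In the chart $z_a=z_1s_a$ (with $s_1=1$) of the blow-up, we get
$$\log\rho^2=\log|z_1|^2+\log\sum h_{ab}s_a\bar s_b .$$
By the Poincar\'e--Lelong formula, $\theta$ is smooth and $\theta|_D=\xi$.

We turn to positivity. At a point outside $X_H$, put $\mathbf n=\nabla\rho$ and let $v\perp\mathbf n$. Since $X_H$ is totally geodesic, the second variation formula reads
$$\Hess\rho(v,v)=\int_0^\rho\bigl(|V'|^2-\langle R(V,\mathbf n)\mathbf n,V\rangle\bigr),$$
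where $V$ is a Jacobi field along the normal geodesic, with $V(\rho)=v$ and $V(0)$ tangent to $X_H$. The field $J\mathbf n$ is parallel, and $y=\langle V,J\mathbf n\rangle$ vanishes at $0$ because $X_H$ is complex. By (\ref{curv}),
$$\Hess\rho(v,v)\geq\int_0^\rho(y'^2+\kappa^2y^2)\geq\kappa\coth(\kappa\rho)\,\langle v,J\mathbf n\rangle^2 .$$
The resulting inequality holds for all $v$, since $\mathbf n$ lies in the kernel of $\Hess\rho$. Now $f'\geq0$ and $f''+\kappa\coth(\kappa\rho)f'=4\pi\chi'(\cA(\rho))$. Hence
\begin{align*}
dd^c\varphi(v,Jv)&=\frac1{4\pi}\bigl(\Hess\varphi(v,v)+\Hess\varphi(Jv,Jv)\bigr)\\
&\geq\chi'(\cA(\rho))\bigl(\langle v,\mathbf n\rangle^2+\langle v,J\mathbf n\rangle^2\bigr)\geq-|v|^2/T .
\end{align*}
Thus $\omega_T\geq0$ and $\omega_t\geq(1-t/T)\pi^*\omega$. The kernel of $\pi^*\omega$ consists of the vectors tangent to the fibres of $\varpi$, and on these fibres $\theta$ is the Fubini--Study form. So $\omega_t>0$ for $0<t<T$. It is complete because $\pi$ is proper.
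\end{proof}

The group $H$ acts cocompactly on closed tubes around $X_H$ and on their blow-ups. So all the metrics $\omega_t$ are quasi-isometric, whatever the choice of $\varphi$. They define one space $H_2^*(\tilde Y)$, with one bigrading and a family of norms $\|\cdot\|_t$. The same holds on $D$, where $\omega_t=\varpi^*\omega+t\xi$ depends neither on $\Gamma$ nor on $\varphi$. Taking $Y=M$ and $T$ large shows that this form on $D$ is positive for all $t>0$. In particular $\xi\geq0$.

\subsection{Direct images}
The formulas of this subsection are classical when $Y$ is compact. To extend them, call a form \emph{regular} if all its covariant derivatives are square-integrable. Each of $F,Y,D,\tilde Y$ has a covering of bounded geometry, and we apply local elliptic and Sobolev estimates there. They show that $u$ is regular if and only if all $\Delta^ku$ are in $L^2$. After integration over $F$, they also show that the supremum of a regular form, or of any of its derivatives, on the fibres of a closed tube of radius less than $w$ is an $L^2$ function on $F$. Hence $j_\Gamma^*$, $\iota^*$, $\pi^*$, $\varpi^*$ and the fibre integral $\varpi_*$ are continuous on regular forms.

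If $u$ is closed and regular, the difference between $u$ and its harmonic part is the limit, as $\epsilon\to0$ and with all derivatives in $L^2$, of $d\bigl(d^\dagger\Delta^{-1}1_{[\epsilon,\infty)}(\Delta)u\bigr)$. So these five maps induce bounded maps on $H_2^*$, which can be computed on any regular representative. The local estimates in $X_G$ do not involve $\Gamma$, so
\begin{equation}\label{triv}
\|j_{\Gamma*}\eta\|\leq C\|\eta\|\qquad\text{if }w\geq1 .
\end{equation}
Here and below, $C$ denotes constants depending only on $(G,H,\omega,\kappa)$.

We shall use Stokes' formula in the following form. Let $b$ be an invariant form with locally integrable coefficients, supported in a closed tube, and let $u,v$ be closed regular forms near its support. Then the current $db$ vanishes on $u\wedge v$. To see this, insert cut-off functions pulled back from $F$ whose gradients tend uniformly to $0$, and note that $|b||u||v|$ is integrable. The same argument applies on $D\times_FD$.

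Write $\sr=\iota^*$, let $\sg=\iota_*$ be its transpose, and let $\sN$ be multiplication by $\theta$ on $H_2^*(\tilde Y)$ and on $H_2^*(D)$. For $\eta\in H_2^*(F)$ put
$$\tilde\eta=\gamma\wedge\varpi^*\eta,\qquad\text{where }\gamma=\sum_{k=0}^{c-1}\xi^k\wedge\varpi^*c_{c-1-k}(\cN).$$

\begin{lemm}\label{form}
The following hold in $L^2$ cohomology.
\begin{enumerate}
\item $\sg\sr=-\sN$ and $\sr\sg=-\sN$.
\item $\varpi_*\tilde\eta=\eta$ and $\sN\tilde\eta=-\varpi^*(e\wedge\eta)$.
\item $j_\Gamma^*j_{\Gamma*}\eta=e\wedge\eta$ and $\pi^*j_{\Gamma*}\eta=\sg\tilde\eta$.
\item $\|j_{\Gamma*}\eta\|=\lim_{t\to0}\|\sg\tilde\eta\|_t$.
\item Let $y\in H_2^*(D)$. Then $\|\varpi_*y\|\leq C\|y\|_t$ for $0<t\leq1$, and $\|y\|_t\leq C(\|\varpi_*y\|+\|\sN y\|_t)$ for $\frac12\leq t\leq1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Stokes' formula for $b=d^c\varphi$ gives $\int_Du\wedge v=-\int_{\tilde Y}\theta\wedge u\wedge v$, that is, $\sg\sr=-\sN$. Choose an invariant tubular neighbourhood $U$ of $D$, with equivariant retraction $\sigma:U\to D$. Multiplying $\varphi$ by an invariant cut-off function replaces $\theta$ by a form $\theta_0$, supported in $U$ and equal to $\theta$ near $D$. The same computation gives
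\begin{equation}\label{thom}
\sg[u|_D]=-[\theta_0\wedge u]
\end{equation}
for every closed regular form $u$ on $U$. Take $u=\sigma^*y$ and restrict to $D$; this gives $\sr\sg=-\sN$.

(2) We have $\varpi_*\gamma=1$. The form $\xi\wedge\gamma+\varpi^*e$ is the top Chern form of $\varpi^*\cN\otimes\cO(1)$. This bundle has an invariant nowhere vanishing section, so that form is the differential of an invariant form.

(3) By the last remark and the homotopy formula for $\sigma$, there is an invariant form $b$ on $U$ such that $-\theta_0\wedge\sigma^*\gamma-\pi^*\pr^*e=db$. Let $\chi_0$ be an invariant cut-off function, supported in $U$ and equal to $1$ near $D$. The closed form
$$\tau=-\theta_0\wedge\sigma^*\gamma-d(\chi_0b)$$
equals $\pi^*\pr^*e$ near $D$. It therefore comes from a smooth form $\tau$ on $Y$, with $\tau|_F=e$. By (\ref{thom}), $\pi^*[\tau\wedge\pr^*\eta]=\sg\tilde\eta$. For $\psi\in H_2^*(Y)$ we deduce
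$$\int_Y\tau\wedge\pr^*\eta\wedge\psi=\int_D\tilde\eta\wedge\varpi^*j_\Gamma^*\psi=\int_F\eta\wedge j_\Gamma^*\psi .$$
So $j_{\Gamma*}\eta=[\tau\wedge\pr^*\eta]$, and both formulas follow.

(4) Let $\phi$ be an $L^2$ harmonic form on $Y$. Since $\omega_t\geq(1-t/T)\pi^*\omega$,
$$\|\pi^*\phi\|_t^2\leq(1-t/T)^{-2n}\int_{\tilde Y}(|\phi|^2\circ\pi)\,\frac{\omega_t^n}{n!}.$$
The integral is a polynomial in $t$ with constant term $\|\phi\|^2$. So $\limsup_{t\to0}\|\pi^*\phi\|_t\leq\|\phi\|$. The same applies to $*\bar\phi$, and
$$\|\phi\|^2=\int_{\tilde Y}\pi^*\phi\wedge\pi^*(*\bar\phi)\leq\|\pi^*\phi\|_t\,\|\pi^*(*\bar\phi)\|_t .$$
Hence $\|\pi^*\phi\|_t\to\|\phi\|$. Now use (3).

(5) For $t\leq1$ we have $\varpi^*\omega\leq\omega_t\leq\omega_1$ on $D$. Thus $\|\varpi^*\eta\|_t\leq C\|\eta\|$, and the first inequality follows by transposition. The diagonal of $D\times_FD$ is the transverse zero locus of the tautological section of $\cO(1)\boxtimes(\varpi^*\cN/\cO(-1))$. By Chern's transgression formula, its current of integration differs from $\sum_{k+l<c}\xi_1^k\,\xi_2^l\,c_{c-1-k-l}(\cN)$ by the differential of an invariant form with locally integrable coefficients. Stokes' formula gives
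$$y=\sum_{k+l<c}\xi^k\wedge\varpi^*\bigl(c_{c-1-k-l}(\cN)\wedge\varpi_*\sN^ly\bigr).$$
The terms with $l=0$ are bounded by $C\|\varpi_*y\|$, and the others by $C\|\sN y\|_t$.
\end{proof}

\subsection{A Riccati equation}
In this subsection norms and adjoints refer to $\omega_t$, and a dot denotes $d/dt$.

\begin{prop}\label{var}
For fixed $z\in H_2^*(\tilde Y)$ and $y\in H_2^*(D)$, and for $0<t<T$,
$$\frac d{dt}\|z\|_t^2=\|\sg^\dagger z\|_t^2-\|\sr z\|_t^2,\qquad\frac d{dt}\|y\|_t^2=\|\sg y\|_t^2-\|\sr^\dagger y\|_t^2 .$$
\end{prop}

\begin{proof}
We work on $H_2^*(\tilde Y)\oplus H_2^*(D)$. Let $L=L_0+t\sN$ be multiplication by $\omega_t$. Let $\mathsf h$ be the degree minus the complex dimension of the manifold. Then $[L,L^\dagger]=\mathsf h$, and these three operators define an action of $\mathfrak{sl}_2$. The induced action on bounded operators is locally finite. The Lefschetz decomposition is built from $L$ and the inverses of the hard Lefschetz isomorphisms, so $L^\dagger$ is a smooth function of $t$ in operator norm.

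Put $\sW=\exp(L)\exp(-L^\dagger)\exp(L)$. Let $\sC$ act in bidegree $(a,b)$ by $(-1)^{k(k+1)/2}(\sqrt{-1})^{a-b}$, where $k=a+b$. If $u$ is primitive of $\mathsf h$-weight $-l$, then $\sW(L^su/s!)=(-1)^sL^{l-s}u/(l-s)!$. Weil's formula for the Hodge star \cite[proposition 1.2.31]{Hu} can therefore be written
\begin{equation}\label{star}
*=\sW\sC .
\end{equation}

The operators $\sr$ and $\sg$ commute with $L$ and have $\mathsf h$-weight $1$. They are thus highest weight vectors of weight $1$, which gives $\sW^{-1}\sr\sW=[L^\dagger,\sr]$ and $\sW^{-1}\sg\sW=[L^\dagger,\sg]$. The first bracket has bidegree $(-1,-1)$ and anticommutes with $\sC$. The second has bidegree $(0,0)$ and commutes with $\sC$. Since $\sr$ and $\sg$ are real and are transposes of each other,
\begin{equation}\label{adj}
\sr^\dagger=*^{-1}\sg\,*=[L^\dagger,\sg],\qquad\sg^\dagger=*^{-1}\sr\,*=-[L^\dagger,\sr].
\end{equation}

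Let $A=[L^\dagger,\sN]$. As $\sN$ is a highest weight vector of weight $2$, we have $[L,A]=2\sN$ and $\sW A\sW^{-1}=-A$. The first relation says that $\dot L=-\frac12[A,L]$. Differentiating $[L,L^\dagger]=\mathsf h$ gives $[L,\frac d{dt}L^\dagger]=A$. It follows that $\frac d{dt}L^\dagger+\frac12[A,L^\dagger]$ commutes with $L$. This operator has weight $-2$, so it is zero. Therefore
$$\dot\sW=-\tfrac12[A,\sW]=\sW A .$$
The operator $A$ is real and commutes with $\sC$. So (\ref{star}) gives $\frac d{dt}\|u\|_t^2=\langle u,Au\rangle_t$ for every fixed class $u$. Finally, lemma \ref{form}(1) and (\ref{adj}) give $A=\sg\sg^\dagger-\sr^\dagger\sr$ on $H_2^*(\tilde Y)$, and $A=\sg^\dagger\sg-\sr\sr^\dagger$ on $H_2^*(D)$.
\end{proof}

Put $S=\sg^\dagger\sg$. It is a non-negative operator on $H_2^*(D)$, depending smoothly on $t$. Let $y=y(t)$ be a differentiable path in $H_2^*(D)$. Apply the proposition to $\sg y$ and to $y$, and use $\sr\sg=-\sN$. We obtain
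\begin{align}
\frac d{dt}\|\sg y\|_t^2&=\|Sy+\dot y\|_t^2-\|\dot y\|_t^2-\|\sN y\|_t^2,\label{ric1}\\
\frac d{dt}\|y\|_t^2&\leq\langle Sy,y\rangle_t+2\operatorname{Re}\langle\dot y,y\rangle_t .\label{ric2}
\end{align}
Equation (\ref{ric1}) is the Riccati equation mentioned in the introduction.

\subsection{Proof of theorem \ref{main}}
Take $Y=M$. By (\ref{star}), the norm $\|\cdot\|_t$ on $H_2^*(\tilde M)$ is determined by the pairing, the bigrading and the operator $L_0-t\sg\sr$. It is thus independent of $\varphi$ and $T$. So it is defined for all $t>0$, and (\ref{ric1}) and (\ref{ric2}) hold on $(0,\infty)$.

By lemma \ref{form}(3), $j_*\eta=0$ implies $e\wedge\eta=0$. Conversely, suppose that $e\wedge\eta=0$ and $j_*\eta\neq0$. The constant path $y=\tilde\eta$ satisfies $\sN y=0$ and $\sg y\neq0$, by lemma \ref{form}(2) and (4). Put $u(t)=\|\sg y\|_t^2=\langle Sy,y\rangle_t$ and $v(t)=\|y\|_t^2$. Both are positive, and
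$$\dot u=\|Sy\|_t^2\geq u^2/v,\qquad\dot v\leq u .$$
It follows that $u/v$ is non-decreasing. Hence $\dot u/u\geq u(1)/v(1)$ for $t\geq1$, and $u$ grows at least exponentially. On the other hand, $\omega_1\leq\omega_t\leq t\omega_1$ on $D$ for $t\geq1$, so $v(t)\leq t^{n-1}v(1)$. Integrating $\dot u/u^2\geq1/v$ over $[t,t+1]$ gives $u(t)\leq(t+1)^{n-1}v(1)$. This is a contradiction, so $\ker j_*=\ker e$.

Multiplication by $e$ has closed range on $H_2^*(F)$, because its pointwise pseudo-inverse is $(H\cap K)$-equivariant and so acts on harmonic forms. Its range is therefore the annihilator of $\ker e$ for the pairing on $F$. For $\psi\in H_2^*(M)$, the class $j^*\psi$ annihilates $\ker j_*=\ker e$. Hence $j^*\psi=e\wedge\eta=j^*j_*\eta$ for some $\eta$. This completes the proof of (1), and shows that $H_2^*(M)=\im j_*+\ker j^*$. The sum is direct because $\ker j^*j_*=\ker j_*$.

Both summands are bigraded and stable under conjugation and under $L$. The projection onto the first summand commutes with $L$ and $\mathsf h$. It therefore commutes with $L^\dagger$, and with $*$ by (\ref{star}). For $\psi\in\ker j^*$ we get $\langle j_*\eta,\psi\rangle=\int_F\eta\wedge j^*(*\bar\psi)=0$. This proves (2).

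Let $\eta$ have bidegree $(a,b)$ and degree $k$. The class $j_*\eta$ has degree $k+2c$, and $n-(k+2c)=d-c-k$. If this number is negative, there is no non-zero primitive class in that degree. Otherwise $j_*\eta$ is primitive if and only if $j_*(\omega^{d-c-k+1}\wedge\eta)=0$. By (1), this means that $\eta$ is $e$-primitive. In that case Weil's formula gives
$$\|j_*\eta\|^2=(\sqrt{-1})^{a-b}(-1)^{(k+2c)(k+2c-1)/2}\int_Mj_*\eta\wedge j_*\bar\eta\wedge\frac{\omega^{d-c-k}}{(d-c-k)!}.$$
Since $j^*j_*\bar\eta=e\wedge\bar\eta$, the right hand side is $Q(\eta)$.\qed

\subsection{Proof of theorem \ref{comp}}
Let $(Y_1,Y_2)$ be either $(S_G(\Gamma),M)$ or $(M,S_G(\Gamma))$, and let $T<\cA(w)$. The two blow-ups have the same exceptional divisor $D$, with the same norms and the same operator $\sN$. We write $j_k$, $\sg_k$ and $S_k$ for the objects attached to $Y_k$. Fix $t_0\in(0,T)$, and solve on $[t_0,T)$ the linear equation
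$$\dot y=-S_2y,\qquad y(t_0)=\tilde\eta .$$
By (\ref{ric2}) for $Y_2$, the function $\|y(t)\|_t$ is non-increasing. Put
$$\delta(t)=\|\sg_1y\|_t^2-\|\sg_2y\|_t^2=\langle(S_1-S_2)y,y\rangle_t .$$
Subtracting the two equations (\ref{ric1}) gives $\dot\delta=\|(S_1-S_2)y\|_t^2$. So $\delta$ is non-decreasing, and $\delta^2\leq\|y(s)\|_s^2\,\dot\delta$ on $[s,T)$. If $\delta(s)>0$, integration gives $1/\delta(s)\geq(T-s)/\|y(s)\|_s^2$. Hence in all cases
\begin{equation}\label{delta}
\delta(t_0)\leq\delta(s)\leq\frac{\|y(s)\|_s^2}{T-s}\qquad(t_0\leq s<T).
\end{equation}
By lemma \ref{form}(4), $\delta(t_0)$ tends to $\|j_{1*}\eta\|^2-\|j_{2*}\eta\|^2$ as $t_0\to0$.

If $c=1$, then $\tilde\eta=\eta$. Take $s=t_0$, let $t_0\to0$, and then let $T\to\cA(w)$. Since $Y_1$ and $Y_2$ may be exchanged, this proves the theorem with $C=1$.

For general $c$, the bound (\ref{triv}) allows us to assume that $2<T<\cA(w)$. Take $t_0<\frac12$ and put $I=\|\sg_2\tilde\eta\|_{t_0}^2$. Equation (\ref{ric1}) for $Y_2$ gives
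$$\int_{t_0}^1\bigl(\|\dot y\|_t^2+\|\sN y\|_t^2\bigr)dt\leq I .$$
So there is $s\in[\frac12,1]$ with $\|\sN y(s)\|_s^2\leq2I$. By lemma \ref{form}(2) and (5),
$$\|\varpi_*y(s)-\eta\|\leq C\int_{t_0}^1\|\dot y\|_t\,dt\leq C\sqrt I,$$
and therefore $\|y(s)\|_s^2\leq C(\|\eta\|^2+I)$. As $t_0\to0$, the number $I$ tends to $\|j_{2*}\eta\|^2\leq C\|\eta\|^2$. Thus (\ref{delta}) gives
$$\|j_{1*}\eta\|^2-\|j_{2*}\eta\|^2\leq\frac{C\|\eta\|^2}{T-1}\leq\frac{2C\|\eta\|^2}T .$$
We conclude by letting $T\to\cA(w)$ and exchanging $Y_1$ and $Y_2$.\qed

\subsection{Proof of theorem \ref{unit}}
Put $\phi=j_{\Gamma*}\eta$. For every $L^2$ harmonic form $\psi$ on $S_G(\Gamma)$,
$$\langle\phi,\psi\rangle=\int_F\eta\wedge*\bar\psi=\int_F\langle\eta\wedge\vol_\cN,\psi\rangle\,d\!\vol_F .$$
Lemma \ref{type} therefore shows that
\begin{equation}\label{pure}
P_{\alpha+r^p}\phi=\bar P_{\hat\beta+r^p}\phi=\phi .
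\end{equation}
By (\ref{bitype}) for the rectangle $p\times(q+r)$, a component $\phi_{\alpha',\beta'}$ can be non-zero only if $(\alpha',\beta')=(\alpha+r^p,\beta)$. If $\alpha+r^p\not\subset\beta$, there is no such component. In that case we also have $j_*\eta=0$, by lemma \ref{euler} and theorem \ref{main}. This proves (3).

Suppose now that $\alpha+r^p\subset\beta$. The pair $(\alpha+r^p,\beta)$ is compatible, with rectangles $p_s\times(q_s-r)$. Put $\ell=|\beta\bk\alpha|$. Then $\phi$ has degree $n-(\ell-pr)\leq n$, and $e\wedge\omega^{\ell-pr+1}\wedge\eta=0$ by lemma \ref{euler}. Theorems \ref{main} and \ref{comp} give
$$\|L^{\ell-pr+1}\phi\|^2=\|j_{\Gamma*}(\omega^{\ell-pr+1}\wedge\eta)\|^2\leq C\|\eta\|^2/\cA(w).$$
In the degree of $\phi$, the pointwise operators $L^\dagger$ and $L^{\ell-pr+1}$ have the same kernel. Hence $\|L^\dagger\phi\|^2\leq C\|\eta\|^2/\cA(w)$.

The form $\psi=\phi-\phi_{\alpha+r^p,\beta}$ is the second sum in (\ref{mats}). Each of its terms has the shape $P_\nu L^s\psi'$, with $s\geq1$ and $\|\psi'\|\leq C\|\psi\|$. By (\ref{pure}), the product $\langle\phi,P_\nu L^s\psi'\rangle$ is either $0$ or $\langle L^\dagger\phi,L^{s-1}\psi'\rangle$. So
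$$\|\psi\|^2=\langle\phi,\psi\rangle\leq C\|L^\dagger\phi\|\,\|\psi\|,$$
which gives the inequality in (2).

For $\Gamma=\Lambda$ we may let $w\to\infty$, and we find that $j_*\eta$ is highly primitive. By lemma \ref{euler}, $\eta$ is both primitive and $e$-primitive, and $Q(\eta)=\mu_r(\alpha,\beta)\|\eta\|^2$. So (1) follows from theorem \ref{main}(3). Finally, for general $\Gamma$, theorem \ref{comp} and the inequality in (2) give
$$\|\phi_{\alpha+r^p,\beta}\|^2\geq\bigl(\mu_r(\alpha,\beta)-C/\cA(w)\bigr)\|\eta\|^2 .$$
As $\mu_r(\alpha,\beta)\geq1$, the projected map is injective when $\cA(w)>C$.\qed

\subsection{Proof of theorem \ref{arith}}
Here the constants may depend on $\underline H\subset\underline G\subset\mathrm{GL}(N)$. For $m\geq3$ the group $\Gamma(m)$ is torsion-free. By theorems \ref{comp}, \ref{main} and \ref{unit}, whose constants do not depend on $\Lambda$, it suffices to find $\epsilon'>0$ such that $S_H(\Lambda(m))$ has a collar of width $\epsilon'\log m$ in $S_G(\Gamma(m))$ for all large $m$.

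Choose polynomials $f_1,\dots,f_k$ with integer coefficients which define $\underline H$ in $\mathrm{GL}(N)$. If there is no collar of width $w$, some $g\in\Gamma(m)\smallsetminus\Lambda(m)$ satisfies $\mathrm{dist}(gX_H,X_H)<2w$. Since $\underline H$ is anisotropic, $\Lambda(1)$ acts cocompactly on $X_H$. So there are $\lambda,\lambda'\in\Lambda(1)$ such that $g'=\lambda g\lambda'$ moves the base point by at most $2w+C_1$. The entries of $g'$, and hence the integers $f_i(g')$, are then bounded by $\exp(C_2(w+1))$. These integers are divisible by $m$, because $g'\equiv\lambda\lambda'$ modulo $m$. They are not all zero, because $g'\notin\underline H$. Thus $\log m\leq C_2(w+1)$, as required.\qed

\begin{rema}
If $\Lambda(m)\subset\Lambda\subset\Lambda(1)$ and $\Gamma=\Lambda\Gamma(m)$ is torsion-free, the translates of $X_H$ by $\Gamma$ and by $\Gamma(m)$ are the same. So $S_H(\Lambda)$ has a collar of the same width in $S_G(\Gamma)$, and theorem \ref{arith} holds for all these pairs with the same constants.
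\end{rema}

\end{document}
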